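\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{^{\circ}}

\title{Computing a Smallest Enclosing Cylinder in Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a set $P$ of $n$ points in $\R^3$, we show how to find an infinite circular cylinder of minimum radius that contains $P$ in $O(n^{31/11+\eps})$ expected time, for any $\eps>0$. This is $O(n^{2.82})$. The algorithm is exact, and its running time does not depend on the precision or spread of the input. The best previous bound was $O(n^{3+\eps})$, due to Agarwal, Aronov, and Sharir (1997). Within the same time we can decide whether $n$ congruent balls have a line transversal.
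\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in $\R^3$. We want to find a line $\ell$ that minimizes the largest distance from a point of $P$ to $\ell$. This line is the axis of a \emph{smallest enclosing cylinder} of $P$. A cylinder of radius $\rho$ contains $P$ exactly when its axis meets all balls of radius $\rho$ centered at the points of $P$. The corresponding decision problem therefore asks whether $n$ congruent, possibly overlapping, balls have a \emph{line transversal}.

\subparagraph{Motivation and related work.}
Fitting a line to points is a basic shape fitting problem. It arises, for example, in metrology, where one checks probes of a manufactured part against a tolerance~\cite{ssty}. In the plane it amounts to computing the width, which takes $O(n\log n)$ time. When the dimension is part of the input it is NP-hard~\cite{megiddo}. In fixed dimension the radius can be approximated to any fixed precision in linear time~\cite{chan02}.

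Exact algorithms in $\R^3$ are much slower. Sch\"omer, Sellen, Teichmann, and Yap~\cite{ssty} combined linearization with parametric search to obtain $O(n^4\log^{O(1)}n)$ time. Agarwal, Aronov, and Sharir~\cite{aas} proved that the set of line transversals of $n$ balls has complexity $O(n^{3+\eps})$, and that this is almost tight for balls of arbitrary radii. They used this bound to compute a smallest enclosing cylinder in $O(n^{3+\eps})$ time. To our knowledge the exponent has not been improved since. For pairwise disjoint balls more structure is known: the directions of the transversals that meet the balls in a given order form a convex set~\cite{bgp}. The balls in the cylinder problem, however, may overlap arbitrarily.

\begin{table}[tb]
\caption{Exact algorithms for the smallest enclosing cylinder in $\R^3$.}
\label{tab:results}
\centering
\begin{tabular}{lll}
\toprule
method & running time & \\
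\midrule
linearization & $O(n^4\log^{O(1)}n)$ & \cite{ssty}\\
bounding the set of all transversals & $O(n^{3+\eps})$ & \cite{aas}\\
intersecting two near-quadratic structures & $O(n^{31/11+\eps})$ expected & \S\ref{sec:decide}, \S\ref{sec:opt}\\
\bottomrule
\end{tabular}
\end{table}

\subparagraph{Results.}
We give a Las Vegas algorithm that computes a smallest enclosing cylinder in $O(n^{31/11+\eps})$ expected time (Theorem~\ref{thm:main}). Table~\ref{tab:results} compares it with earlier work.

The algorithm does not construct the set of transversals. We prove that this set can have much more than quadratic complexity only because of lines that touch two balls on almost opposite sides (Lemma~\ref{lem:count}). We then restrict attention to lines close to a fixed axis, and color the points red and blue according to their angle around that axis. For each color, the part of the structure that we need has near-quadratic size.

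It remains to test whether the red and blue structures have a line in common. We cover the space of directions by about $n$ discs, in each of which both structures have near-linear size. Within a disc we express the test as a signed count of red-blue pairs, which range searching evaluates in subquadratic time.

We use several known techniques: random sampling in the style of Clarkson and Shor~\cite{cs}, guard points for scenes of low density~\cite{guards}, Chan's randomized optimization technique~\cite{chan99}, and the three theorems quoted in Section~\ref{sec:prelim}.

\subparagraph{Outline.}
Section~\ref{sec:prelim} fixes notation and reduces the decision problem to lines near a fixed axis. In Section~\ref{sec:slice} we study lines parallel to a fixed plane, and in Section~\ref{sec:count} we derive the near-quadratic bounds. Section~\ref{sec:decide} solves the decision problem and Section~\ref{sec:opt} the optimization problem. Section~\ref{sec:concl} lists open questions.

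\section{Preliminaries}
\label{sec:prelim}

We work in the usual real RAM in which operations on a constant number of polynomials of constant degree take constant time.

\subparagraph{Notation.}
The notation $O^*(\cdot)$ hides a factor $O(n^\eps)$ for an arbitrarily small $\eps>0$. A set has \emph{constant complexity} if it is defined by $O(1)$ polynomial inequalities of degree $O(1)$. ``With high probability'' means with probability at least $1-n^{-c}$, for a constant $c$ of our choice. When such an event fails, our algorithms remain correct and take polynomial time, so failures do not affect the expected running time.

A line \emph{covers} a point if their distance is at most $1$, and the point is \emph{tight} on the line if the distance equals $1$. A \emph{transversal} of a point set is a line that covers all its points.

\subparagraph{Tools.}
We use the following results.

\begin{theorem}[\cite{ams,mp}]
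\label{thm:range}
A set of $N$ points in $\R^3$ can be preprocessed in $O^*(N)$ expected time so that the points in a query range of constant complexity can be counted in $O^*(N^{2/3})$ time, and reported in additional time linear in their number.
\end{theorem}

\begin{theorem}[{\cite[Appendix~A]{aaeks}}]
\label{thm:pairs}
Consider two sets of at most $N$ objects, each given by $O(1)$ real parameters, and a predicate of constant complexity on pairs with one object from each set. Suppose that each polynomial in the predicate involves at most $t$ parameters of either object. Then the pairs satisfying the predicate can be counted in $O^*(N^{2t/(t+1)})$ expected time.
\end{theorem}

The data structure in~\cite{aaeks} has $O^*(s)$ expected preprocessing time and $O^*(N/s^{1/t})$ query time, for $N\le s\le N^t$. Theorem~\ref{thm:pairs} is the case $s=N^{2t/(t+1)}$.

\begin{theorem}[Kostochka and Pyber~\cite{kp}]
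\label{thm:kp}
For every $\eps>0$ there is an $h$ such that every graph on $k$ vertices that contains no subdivision of $K_5$ with at most $h$ vertices has $O(k^{1+\eps})$ edges.
\end{theorem}

\subparagraph{The decision problem.}
We are given $P$ and a compact set $\tau$ of directions of constant complexity. We must decide whether some cylinder with direction in $\tau$ and radius strictly less than $1$ contains $P$.

We remove degeneracies by symbolic perturbation~\cite{em}. Scale $P$ by $1+\xi$ for a positive infinitesimal $\xi$, and then add successively smaller infinitesimals to all coordinates. The optimal radius is a Lipschitz function of the points. Hence the answer is positive exactly if the perturbed set has a transversal with direction in $\tau$. The perturbation costs a constant factor, since each number we handle is determined by $O(1)$ input points. This includes the range searching structures, whose partitions are computed from samples of constant size.

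\subparagraph{Frames.}
Fix sufficiently small constants $\kappa\gg\delta\gg\delta_0>0$, chosen in this order. Constants hidden in $O(\delta)$ and $O(\delta_0)$ may depend on $\kappa$ only.

A \emph{frame} consists of an orthonormal coordinate system and a number $H\ge1$. We represent the line through $(c,0)$ parallel to $(u,1)$ by $(c,u)\in\R^2\times\R^2$, and call $u$ its \emph{direction}. Let $U(\eta)$ be the set of lines with $|c|\le\eta$ and $|u|\le\eta/H$. We use three nested sets of lines:
\[
\Omega=\{\ell\in U(\delta_0): \ell\text{ has its direction in }\tau\},\qquad U'=U(\delta/2),\qquad U=\operatorname{int}U(\delta).
\]

Take any $p_0\in P$, let $p_1\in P$ be farthest from $p_0$, and put $H=|p_1-p_0|+3$. A line that passes within distance $2$ of both $p_0$ and $p_1$ makes an angle $O(1/H)$ with $p_1-p_0$. Choose origins from a $(\delta_0/2)$-net of the ball of radius $2$ around $p_0$, and $z$-axes from a $\delta_0/(2H)$-net of these directions. This gives $O(1)$ frames such that every transversal lies in $U(\delta_0)$ for one of them. In each frame, all points satisfy $|z|\le H$. We choose the frames before perturbing $P$, and treat them one at a time.

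A point within distance $1-3\delta_0$ of the $z$-axis is covered by every line of $\Omega$ and is tight on none, so we discard it. If some point has distance more than $1+3\delta_0$, then $\Omega$ contains no transversal and we skip the frame. Otherwise, let $P_0$ be the set of remaining points. A point set is \emph{local} if its points have $|z|\le H$ and lie at distance between $1-3\delta_0$ and $1+3\delta_0$ from the $z$-axis, up to infinitesimals. Thus $P_0$ is local.

\subparagraph{General position.}
We use the following properties. They also apply to two auxiliary points that we add and perturb in Section~\ref{sec:redblue}.
\begin{description}
\item[(G1)] At every line, the gradients of the distances to its tight points are linearly independent. Hence at most four points are tight on a line, the lines on which $k$ given points are tight form a manifold of dimension $4-k$, and the distances to the tight points can locally be varied independently.
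\item[(G2)] No three points are collinear, and in each frame all $z$-coordinates differ.
\item[(G3)] Suppose that one of our constructions determines a finite set of lines from a set $X$ of $O(1)$ points. Then no point outside $X$ is tight on such a line, and the line is not parallel to $p-q$ for distinct points $p,q$ unless both are in $X$.
\end{description}
Each property fails only on semi-algebraic sets with empty interior in the coordinates of $O(1)$ points, so the perturbation guarantees it. For (G1) this follows from Sard's theorem, since moving the points varies their distances to a line independently. For (G3), move a point outside $X$.

\subparagraph{Sectors.}
The \emph{angle} of a point is its polar angle around the $z$-axis. We divide the angles into $O(1)$ \emph{sectors} of width $\kappa$. Two sectors are \emph{compatible} if their centers make an angle of at most $170\dg$. A set of points is compatible if the sectors of its points are pairwise compatible.

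Let $S$ be local. A line \emph{realizes} $X\subseteq S$ \emph{in} $S$ if it belongs to $U$, is a transversal of $S$, and has all points of $X$ tight. It then also realizes $X$ in every subset of $S$ that contains $X$. We write $D_S(X)$ for the set of directions of these lines.

\section{Properties of a slice}
\label{sec:slice}

We begin with a property of the unit circle. Let $f(t)=\sqrt{1-t^2}$, and let square brackets denote divided differences, extended continuously to equal arguments. For fixed $t_1,t_2,t_3$ and a variable shift $s$, with all $t_i+s\in(-1,1)$, put
\[
m=f[t_1+s,\,t_2+s],\qquad Q=-f[t_1+s,\,t_2+s,\,t_3+s].
\]
Since $f''\le-1$, we have $Q>0$ and $dm/ds\le-1$. We may therefore regard $Q$ as a function of $m$.

\begin{lemma}
\label{lem:circle}
Suppose that $t_3$ lies outside the closed interval between $t_1$ and $t_2$. Then $Q$ is convex in $m$. Moreover, there is an absolute constant $\gamma>0$ such that $Q-m\,dQ/dm>0$ whenever all $|t_i+s|\le\sin87\dg$ and $|\min_i(t_i+s)+\max_i(t_i+s)|\le\gamma$.
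\end{lemma}

\begin{proof}
By reflection we may assume $t_3<t_1\le t_2$. We absorb $s$ into the $t_i$. Let $m_1=f[t_3,t_1]$, so that $m_1=m+(t_2-t_3)Q$. Then
\[
\frac{dm_1}{dm}=\frac{f'[t_3,t_1]}{f'[t_1,t_2]}>0 .
\]
We have $f''=\varphi(f')$ for the concave function $\varphi(v)=-(1+v^2)^{3/2}$. The values $v_i=f'(t_i)$ satisfy $v_3>v_1\ge v_2$, and so
\[
\frac{d}{ds}\log\frac{dm_1}{dm}=\varphi[v_3,v_1]-\varphi[v_1,v_2]\le0 .
\]
As $m$ decreases with $s$, the derivative $dm_1/dm$ is nondecreasing in $m$. Hence $m_1$ and $Q$ are convex in $m$.

The quantity $E=Q-m\,dQ/dm$ is a continuous function of $(t_1,t_2,t_3)\in(-1,1)^3$. By compactness it suffices to show $E>0$ when $t_3\le t_1\le t_2=-t_3$. If $t_2=0$, then $m=0$ and $E=1/2$. Otherwise $m_1\ge0\ge m$ and $m_1>m$, and therefore $(t_2-t_3)E=m_1-m\,dm_1/dm>0$.
\end{proof}

\subparagraph{Coordinates in a slice.}
Fix a unit vector $e\in\R^2$, and consider a local set whose angles are within $86\dg$ of $e$. An \emph{$e$-slice} is a line $\{u:u\cdot e^\perp=t\}$ in the plane of directions, restricted to $|u|<\delta/H$. The corresponding vectors $(u,1)$ span a plane, and we parameterize them by their angle $\psi$ in this plane. Let $d$ be the unit normal of the plane that is close to $(e^\perp,0)$. Let $\nu(\psi)$ be the unit vector in the plane that is perpendicular to $(u,1)$ and close to $(e,0)$.

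Project along $(u,1)$, using $d$ and $\nu(\psi)$ as coordinate axes. Since $|z||u|\le\delta$, a point $p$ at angle $\theta$ from $e$ projects to
\[
(d_p,\ \nu(\psi)\cdot p)=(\sin\theta,\cos\theta)+O(\delta),
\]
where $d_p=d\cdot p$ does not depend on $\psi$. A line of $U$ with direction $u$ projects to a point $(x,y)$ with $x,y=O(\delta)$. It covers $p$ exactly if
\[
y\ \ge\ g_p(\psi,x):=\nu(\psi)\cdot p-f(d_p-x),
\]
with equality when $p$ is tight. We consider the functions $g_p$ for $|x|\le\kappa$. From $f''\le-1$ we obtain:
\begin{description}
\item[(M)] If $d_p<d_q$, then $g_p-g_q$ increases in $x$, with derivative at least $d_q-d_p$.
\end{description}
If $d_p=d_q$, then $g_p-g_q$ is constant in $x$, and vanishes only if the direction is parallel to $p-q$.

A slice is \emph{generic} if all $d_p$ differ. By (G2), all but finitely many $e$-slices are generic. Three points are \emph{balanced} if the largest and smallest of their angles, measured from $e$, have a sum of absolute value at most $5\kappa$.

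\begin{lemma}
\label{lem:path}
Let $p$ and $p'$ be points, possibly equal. Suppose that $g_p=g_{p'}$ at $(\psi_1,x_1)$ and at $(\psi_2,x_2)$, where $\psi_1<\psi_2$ and $x_1,x_2=O(\delta)$. Then these two positions are joined by a path $(\psi,x(\psi))$, with $x(\psi)=O(\delta)$, along which $g_p=g_{p'}$ and which has the following property. Let $q$ be any point such that $p,p',q$ are balanced and $d_q$ lies outside the closed interval between $d_p$ and $d_{p'}$. If $g_q\le g_p$ at both ends of the path, then $g_q<g_p$ in its interior.
\end{lemma}

\begin{proof}
Take $t_1=d_p$, $t_2=d_{p'}$, $t_3=d_q$, and $s=-x$. Newton's interpolation formula gives
\begin{align}
g_{p'}-g_p&=\nu\cdot(p'-p)-(d_{p'}-d_p)\,m,\label{eq:tie}\\
g_q-g_p&=\nu\cdot(q-p)-(d_q-d_p)\,m+(d_q-d_p)(d_q-d_{p'})\,Q(m).\label{eq:test}
\end{align}
Let $m^{(i)}$ be the value of $m$ at $x_i$. For $\psi_1<\psi<\psi_2$ write
\[
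\nu(\psi)=\lambda\bigl(\mu\,\nu(\psi_1)+(1-\mu)\,\nu(\psi_2)\bigr),\qquad 0<\mu<1,\quad 1<\lambda\le1+O(\delta^2).
\]
Put $\bar m=\mu m^{(1)}+(1-\mu)m^{(2)}$, and define $x(\psi)$ by $m=\lambda\bar m$. Since $|dm/dx|\ge1$, this defines a continuous path with $x(\psi)=O(\delta)$. It does not depend on $q$. The right-hand side of \eqref{eq:tie} is linear in $(\nu,m)$, so it vanishes along the path.

As $\kappa$ and $\delta$ are small, both parts of Lemma~\ref{lem:circle} apply for $x=O(\delta)$. The second part says that $Q(\lambda\bar m)/\lambda$ strictly decreases in $\lambda$. Together with convexity this gives
\[
Q(\lambda\bar m)<\lambda Q(\bar m)\le\lambda\bigl(\mu Q(m^{(1)})+(1-\mu)Q(m^{(2)})\bigr).
\]
In \eqref{eq:test} the coefficient of $Q$ is positive and the other terms are linear in $(\nu,m)$. So its value at $\psi$ is strictly less than a positive combination of its values at the two ends.
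\end{proof}

Let $A$ and $A'$ be compatible sectors, possibly equal. We call $e$ \emph{good} for $A,A'$ if it is within angle $\kappa$ of the bisector of their centers. Fix such an $e$. For a local set $Y$ of points in $A\cup A'$, define a graph $G_t(Y)$ on $Y$ as follows. Distinct points $a\in A$ and $a'\in A'$ are adjacent if some transversal of $Y$ in $U$, with direction in the $e$-slice $t$, has exactly $a$ and $a'$ tight.

\begin{lemma}
\label{lem:planar}
For every generic slice, $G_t(Y)$ is planar.
\end{lemma}

\begin{proof}
Each edge $aa'$ has a \emph{witness} $(\psi,x)$, with $x=O(\delta)$, at which exactly $g_a$ and $g_{a'}$ attain $\max_{p\in Y}g_p$. Fix one witness per edge. There are two cases.

\emph{The sectors are equal or adjacent.} Then all triples are balanced. Let $V_p$ be the open set of positions $(\psi,x)$ at which $g_p$ is the unique maximum. By (M), a small change of $x$ leads from the witness of any edge at $p$ into $V_p$. Any two positions reached in this way are connected within $V_p$. This follows from (M) if they have the same $\psi$, and from Lemma~\ref{lem:path} with $p'=p$ otherwise. Hence the witnesses of the edges at $p$ are the leaves of a tree that otherwise lies in $V_p$. The sets $V_p$ are disjoint, so these trees give a planar drawing.

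\emph{The sectors are neither equal nor adjacent.} Say that the points of $A$ have the smaller values $d_p$. These are then smaller than the values for $A'$ by at least a constant depending only on $\kappa$. By (M), $\max_{p\in A}g_p-\max_{p\in A'}g_p$ strictly increases in $x$, so different witnesses have different values of $\psi$.

Suppose that two edges at $p\in A$ have witnesses at $\psi_1<\psi_2$. Suppose also that an edge $qp'$, with $q\in A\setminus\{p\}$ and $p'\in A'$, has a witness $(\psi_0,x_0)$ with $\psi_1<\psi_0<\psi_2$. We claim that $d_q>d_p$.

Assume instead that $d_q<d_p$. For every $\psi$, the function $g_p-g_{p'}$ is $O(\delta)$ at $x=0$, so by (M) it has a unique zero $x(\psi)=O(\delta)$. At the witness at $\psi_i$, for $i=1,2$, we have $g_p\ge g_{p'}$ and $g_p\ge g_q$. By (M), this witness lies at or to the right of $x(\psi_i)$, and therefore $g_q\le g_p$ at $(\psi_i,x(\psi_i))$. Lemma~\ref{lem:path} gives $g_q<g_p$ at $(\psi_0,x(\psi_0))$. On the other hand, at $(\psi_0,x_0)$ we have $g_p<g_{p'}$ and $g_p<g_q$. By (M), the first inequality gives $x_0<x(\psi_0)$, and the second then gives $g_q>g_p$ at $(\psi_0,x(\psi_0))$. This contradiction proves the claim.

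Place the witnesses on a horizontal line in order of $\psi$. By the claim, their endpoints in $A$ contain no alternation $p,q,p,q$. So we can join the witnesses of each $p\in A$ to a vertex above the line without crossings. By symmetry we can do the same for $A'$ below the line.
\end{proof}

\section{Counting transversals}
\label{sec:count}

In this section $S$ is a local set of at most $n$ points.

\subsection{Covering the directions of a pair}

As $t$ varies, an edge of $G_t$ may disappear and reappear many times. We show that most of these gaps can be filled while keeping the graph sparse. Let $A,A',e$ be as above, and let $S'$ consist of the points of $S$ in $A\cup A'$. For each pair, the set of $t$ for which it is an edge of $G_t(S')$ is the projection of a subset of $\R^4$ defined by $O(n)$ polynomials of constant degree. So $n^{O(1)}$ values cut the range of $t$ into open intervals, called \emph{atoms}, on which $G_t(S')$ is constant. A pair is \emph{alive} in an atom if it is an edge there.

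\begin{lemma}
\label{lem:intervals}
We can assign $O^*(1)$ closed intervals to every pair, and to each interval a \emph{tail}, which is one of the two points of the pair, such that:
\begin{itemize}
\item the intervals of a pair cover all atoms in which it is alive, and
\item for every point $p$ and value $t$, only $O^*(1)$ intervals with tail $p$ contain $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\eps>0$ and take $h$ from Theorem~\ref{thm:kp}. For $|Y|\le h$, the graph $G_t(Y)$ is defined by formulas of bounded size. Hence it changes at fewer than $c$ values of $t$, for a constant $c=c(h)$.

Build a balanced tree of degree $\Delta$ on the ordered atoms, for a large constant $\Delta$. For a node $v$, let $I_v$ be the smallest closed interval that contains the atoms below $v$. Every pair that is alive in some atom starts at the root. When a pair reaches a node $v$, it \emph{stops} if $v$ is a leaf or if it is alive below at least $c$ children of $v$. In that case it receives the interval $I_v$. Otherwise it continues to each child below which it is alive.

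The tree has depth $O(\log_\Delta n)$. So each pair receives $c^{O(\log_\Delta n)}$ intervals, which is $O(n^\eps)$ for sufficiently large $\Delta$. These intervals cover the atoms in which the pair is alive.

Consider the pairs that stop at an internal node $v$. For each of them choose $c$ children below which it is alive, and group the pairs by this choice. There are at most $\Delta^c=O(1)$ groups. We claim that no group, viewed as a graph, contains a subdivision of $K_5$ on a set $Y$ of at most $h$ vertices. Indeed, for one of the $c$ chosen children $w$, the graph $G_t(Y)$ is constant in the interior of $I_w$. Every edge of the subdivision is alive in some atom below $w$. There it is an edge of $G_t(S')$, and hence of $G_t(Y)$. So $G_t(Y)$ contains the entire subdivision for all $t$ in the interior of $I_w$, contradicting Lemma~\ref{lem:planar}.

By Theorem~\ref{thm:kp}, every subgraph of a group has a vertex of degree $O(n^\eps)$. Removing such vertices one by one orients the group with out-degree $O(n^\eps)$. The pairs that stop at a leaf form a planar graph, which we orient with out-degree at most five. These orientations define the tails. Since each $t$ lies in $I_v$ for $O(\log n)$ nodes $v$, the lemma follows.
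\end{proof}

\begin{lemma}
\label{lem:para}
For every compatible pair $\{p,q\}\subseteq S$, we can cover $D_S(\{p,q\})$ by $O^*(1)$ closed parallelograms, each with a tail in $\{p,q\}$, such that the following holds. For every point $p$, disc of radius $w$, and $k\ge1$, only $O^*(k)$ parallelograms with tail $p$ and diameter at least $w/k$ meet the disc.
\end{lemma}

\begin{proof}
For each pair of compatible sectors, apply Lemma~\ref{lem:intervals} to two good vectors $e_1,e_2$ at angle $\kappa$ from each other. Given an interval $I_1$ of $\{p,q\}$ for $e_1$ and an interval $I_2$ of $\{p,q\}$ for $e_2$, form the parallelogram
\[
\{u: u\cdot e_1^\perp\in I_1,\ u\cdot e_2^\perp\in I_2\}.
\]
Give it the tail of the longer interval.

Let $\ell$ realize $\{p,q\}$. By (G1), arbitrarily close to $\ell$ there is a two-dimensional manifold of transversals with exactly $p$ and $q$ tight. By (M) and the remark after it, the lines in a single slice with $p$ and $q$ tight form a set of dimension at most one. Hence $u\cdot e_j^\perp$ takes an interval of values on this manifold. Its value at $\ell$ therefore lies in the closure of an atom in which the pair is alive. So the parallelograms cover $D_S(\{p,q\})$.

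If a parallelogram has diameter at least $w/k$, then its longer interval has length at least a constant times $w/k$. If it also meets the disc, then that interval contains one of $O(k)$ equally spaced values. Each such value lies in $O^*(1)$ intervals with tail $p$, and each interval gives rise to $O^*(1)$ parallelograms.
\end{proof}

\subsection{Transversals with compatible tight points}

\begin{lemma}
\label{lem:count}
Only $O^*(n^2)$ compatible sets are realized in $S$.
\end{lemma}

\begin{proof}
Let a line with direction $u$ realize a compatible set $X$, where $2\le|X|\le4$. For each pair in $X$ choose a parallelogram containing $u$, and direct the pair away from the tail of that parallelogram. This gives a tournament on $X$. Let $X_0$ be its first strongly connected component. From any vertex of $X_0$ we can reach all of $X$ using only edges whose tail is in $X_0$.

Among the parallelograms of these edges, let $\Pi$ have the smallest diameter. Then all of $X$ can be reached from the tail of $\Pi$ in at most three steps, along parallelograms that meet $\Pi$ and have at least its diameter. By Lemma~\ref{lem:para} there are $O^*(1)$ choices in each step. So each of the $O^*(n^2)$ parallelograms serves as $\Pi$ for $O^*(1)$ sets $X$.
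\end{proof}

We will use the following observation several times. If an arc of diameter at least $w$ meets a disc of radius $w$, then it has a subarc of diameter at least $w$ in the concentric disc of radius $2w$.

\begin{lemma}
\label{lem:density}
For any disc of radius $w$, there are only $O^*(n)$ compatible pairs and triples $X$ for which $D_S(X)$ contains an arc of diameter at least $w$ that meets the disc.
\end{lemma}

\begin{proof}
Take a subarc as in the observation. For each pair in $X$, this subarc is covered by the at most $k=O^*(1)$ parallelograms of the pair. One of those that meet it has diameter at least $w/k$. Hence $X$ is an edge or a triangle in the graph of all pairs that have a parallelogram of diameter at least $w/k$ meeting the disc of radius $2w$. By Lemma~\ref{lem:para}, this graph has an orientation with out-degree $O^*(1)$. Every triangle contains a directed path of length two, so the graph has $O^*(n)$ edges and triangles.
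\end{proof}

\subsection{Red and blue points}
\label{sec:redblue}

Among any three angles, two differ by at most $120\dg$. So a line with at least three tight points has two of them in sectors $A,A'$ whose centers make an angle $\alpha\le125\dg$. We try all $O(1)$ choices of $A$ and $A'$. Fix one, and measure angles so that the two centers are at $0$ and $\alpha$.

A sector is \emph{red} if its center lies in $(\alpha-160\dg,160\dg)$. Let $R$ be the set of points of $P_0$ in red sectors. The centers of all other sectors are within $82.5\dg$ of the unit vector $e_B$ at angle $180\dg+\alpha/2$.

The set $B$ of \emph{blue} points consists of $P_0\setminus R$ and two \emph{sentinels}. Before they are perturbed, the sentinels have $z=0$, distance $1-3\delta_0$ from the $z$-axis, and angles $\pm84\dg$ from $e_B$. They are covered by every line of $\Omega$ and are tight on none, so they do not affect the answer.

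The set $B$ is compatible, and Lemma~\ref{lem:count} bounds the number of all sets realized in it. The set $R$ need not be compatible. The next lemma bounds the part of its structure that we need.

\begin{lemma}
\label{lem:red}
Let $S\subseteq R$ have at most $n$ points. Only $O^*(n^2)$ sets realized in $S$ contain distinct points $a\in A$ and $a'\in A'$.
\end{lemma}

\begin{proof}
Every red sector is compatible with both $A$ and $A'$. By Lemma~\ref{lem:count} it suffices to count the realized sets $\{a,a',c,c'\}$ in which $c$ and $c'$ lie in two fixed incompatible red sectors $C$ and $C'$. Their centers differ by more than $170\dg$. So we may assume that the center of $C$ is below $-10\dg$ and that of $C'$ is above $\alpha+10\dg$.

Let $S_C$ consist of the points of $S$ in $A\cup A'\cup C$. This set is compatible. A \emph{$C$-piece} of $(a,a')$ is a connected component of the set of lines realizing $\{a,a',c\}$ in $S_C$, for some $c\in C$. The lines of $U$ on which this triple is tight form a curve of constant complexity. Along it, the property of being a transversal changes only at lines that realize a quadruple, and each quadruple is tight on $O(1)$ lines. So by Lemma~\ref{lem:count} there are $O^*(n^2)$ $C$-pieces over all pairs $(a,a')$. By (G1) and (G2), the directions of a piece form a set of positive diameter. We call this the diameter of the piece.

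Fix $(a,a')$, a vector $e$ that is good for $C,A'$, and a generic $e$-slice. For every $c\in C$, the triple $a,a',c$ is balanced, and $d_c$ lies outside the interval between $d_a$ and $d_{a'}$. For each $\psi$ there is at most one line of $U$ with $a$ and $a'$ tight. Suppose that three such lines, at $\psi_1<\psi_2<\psi_3$, belong to $C$-pieces. Some $c\in C$ is tight on the second line and is covered by the other two. This contradicts Lemma~\ref{lem:path}. Hence the slice meets the directions of only $O(1)$ $C$-pieces of $(a,a')$.

Now take a disc of radius $w$ and two good vectors at angle $\kappa$ from each other. By the observation above, there are $O(1)$ generic slices for these vectors such that every piece of diameter at least $w$ that has a direction in the disc meets one of them. So $(a,a')$ has only $O(1)$ such $C$-pieces. The same statements hold for $C'$-pieces, using vectors that are good for $A,C'$.

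A line realizing $\{a,a',c,c'\}$ in $S$ belongs to a $C$-piece and to a $C'$-piece of $(a,a')$, and these two pieces determine the set. Charge the set to the piece with the smaller diameter. By the previous paragraph, each piece is charged $O(1)$ times.
\end{proof}

\section{Finding a transversal}
\label{sec:decide}

We fix a frame and sectors $A,A'$ as above. We first compute the red and blue structures, then cut them into parts of near-linear size, and finally search for a common line.

\subsection{Computing the faces}

A \emph{red pair} consists of distinct points $a\in A$ and $a'\in A'$ of $R$. A \emph{blue pair} is any pair of points of $B$. Let $\{p,q\}$ be a red or blue pair, and let $S\in\{R,B\}$ be the set of its color.

By (M), for each direction $u$ not parallel to $p-q$ there is at most one line $\ell_{pq}(u)\in U'$ with direction $u$ on which $p$ and $q$ are tight. The \emph{domain} of the pair is the set of such $u$ for which this line exists. It has constant complexity. The \emph{face} of the pair is the set of $u$ in the domain for which $\ell_{pq}(u)$ is a transversal of $S$.

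For a third point $v\in S$, the directions at which $v$ is tight on $\ell_{pq}(u)$ form a curve of constant complexity, the \emph{curve of} $\{p,q,v\}$. The face is bounded by parts of these curves and of the boundary of the domain. Two of the curves meet within the face only where a quadruple is realized. So the parts lying in the face can be cut into disjoint \emph{arcs}, each a point or an open monotone or vertical piece, whose number is at most proportional to one plus the number of realized sets containing $\{p,q\}$. We give each arc the \emph{label} $\{p,q,v\}$ or $\{p,q\}$, according to the curve it comes from. All labels are compatible.

By Lemmas~\ref{lem:count} and~\ref{lem:red}, all faces together have $O^*(n^2)$ arcs. The vertical decomposition of a face partitions it into \emph{cells} of dimension $0$, $1$, and $2$, whose number is linear in the number of its arcs. A cell has constant complexity, and the set of points of $S$ that are tight on $\ell_{pq}(u)$ is the same throughout the cell.

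\begin{lemma}
\label{lem:faces}
All red and blue faces can be computed in $O^*(n^{8/3})$ expected time.
\end{lemma}

\begin{proof}
Let $S_0=S$. Obtain $S_{i+1}$ by keeping each point of $S_i$ independently with probability $1/2$, up to level $L=\lceil\log_2 n\rceil$. Let $F_i(p,q)$ be the face of $\{p,q\}$ with respect to $S_i\cup\{p,q\}$. It is independent of the event $p,q\in S_i$, which has probability $4^{-i}$. Applying Lemmas~\ref{lem:count} and~\ref{lem:red} to $S_i$, we see that the expected total size of the faces $F_i(p,q)$ is
\[
4^i\cdot O^*\bigl(\mathbb{E}\,|S_i|^2\bigr)=O^*(n^2).
\]

With high probability $|S_L|=O(\log n)$, so we compute each $F_L(p,q)$ directly. To pass from level $i+1$ to level $i$, take a cell of $F_{i+1}(p,q)$. Use Theorem~\ref{thm:range} to report the points of $S_i$ that have distance at least $1$ from $\ell_{pq}(u)$ for some $u$ in the cell. At most four of these points belong to $S_{i+1}$. Each possible cell is determined by $O(1)$ points, so there are $n^{O(1)}$ of them. By a union bound, with high probability every reported list has $O(\log n)$ points.

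Inside each cell we construct the arrangement of the curves of the reported points, and extract the part that belongs to $F_i(p,q)$. We then merge consecutive pieces of the same curve by sorting, and compute the new vertical decomposition by a plane sweep. The running time is dominated by $O^*(n^2)$ queries of $O^*(n^{2/3})$ time each.
\end{proof}

\subsection{Splitting the directions into regions}

\begin{lemma}
\label{lem:regions}
In $O^*(n^{8/3})$ expected time we can compute a set of \emph{special} directions and a set of open discs, called \emph{regions}, that together cover all directions of $U$. For each region $\sigma$ we also obtain a partition into cells of the part of every face inside $\sigma$. With high probability there are $O^*(n)$ special directions and regions, and each region has $O^*(n)$ cells in total.
\end{lemma}

\begin{proof}
For every arc, say of diameter $w$, choose a point $u$ on it and create the $25$ \emph{guards} $u+w\cdot(i,j)$ with $i,j\in\{-2,\dots,2\}$. Any open disc of radius at least $w$ that meets the arc contains one of them. This is clear for $w=0$. For $w>0$, the disc contains an open disc of radius $w$ that meets the arc. The center of that smaller disc is within $2w$ of $u$, and hence within $w/\sqrt2$ of a guard.

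Sample each guard with probability $1/n$. The sampled guards are the special directions. Add the corners of a large enclosing triangle, and compute a Delaunay triangulation. The regions are the open circumdiscs of its triangles. They cover all directions of $U$ that are not special. With high probability there are $O^*(n)$ special directions and regions. Since no region contains a sampled guard, with high probability each contains $O(n\log n)$ guards~\cite{cs}.

Let $\sigma$ be a region of radius $w$. By the choice of the guards, it meets $O(n\log n)$ arcs of diameter at most $w$. By Lemma~\ref{lem:density}, the larger arcs that meet $\sigma$ have $O^*(n)$ different labels. Each such arc has length at least $w$ inside the concentric disc of radius $2w$. The curves for one label have constant degree, and so have total length $O(w)$ in that disc. Hence each label accounts for $O(1)$ of these arcs, and $\sigma$ meets $O^*(n)$ arcs in total.

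To find these arcs, we view the regions as points in $\R^3$ and make one query per arc using Theorem~\ref{thm:range}. A face that meets $\sigma$ but has no arc in $\sigma$ contains all of $\sigma$, apart possibly from the direction parallel to its pair. To find these faces, take a generic direction in $\sigma$, project the points of one color along it, and intersect the unit discs around them in $O(n\log n)$ time. Each such face corresponds to one of the $O(n)$ vertices of this intersection.

For each face that meets $\sigma$, compute the vertical decomposition of its arcs that meet $\sigma$, together with the boundary of $\sigma$ and the direction parallel to its pair. For each resulting cell inside $\sigma$, range queries at one of its points tell us whether it belongs to the face and, if so, which points are tight. Over all regions this takes $O^*(n^2)$ queries.
\end{proof}

For a red or blue cell $T$, let $X_T$ be its set of tight points of that color.

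\subsection{Combining red and blue}

\subparagraph{Candidate lines.}
For a set $X$ of at most four points, consider the lines of $\Omega$ on which all points of $X$ are tight. Let $W(X)$ be the set of local minima of this compact set, in the lexicographic order of the coordinates $(c,u)$. The set $W(X)$ has constant complexity and cannot contain an arc, so it consists of $O(1)$ lines. Its $j$-th line, in lexicographic order, is a semi-algebraic function of $X$ of constant complexity.

\begin{lemma}
\label{lem:candidate}
If $\Omega$ contains a transversal of $P_0$, then it contains a transversal $\ell$ whose set $X$ of tight points satisfies $\ell\in W(X)$.
\end{lemma}

\begin{proof}
Choose a transversal in $\Omega$ whose set $X$ of tight points is maximal under inclusion. Let $\Gamma$ be its connected component among the lines of $\Omega$ on which $X$ is tight. The transversals form a closed subset of $\Gamma$. By maximality no further point is tight on any of them, so they also form an open subset of $\Gamma$. Hence every line of $\Gamma$ is a transversal with exactly $X$ tight. Take the lexicographically smallest one.
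\end{proof}

\subparagraph{Candidates with one blue point.}
If two blue points are tight on a candidate, a single blue cell certifies that it covers $B$. If only one blue point is tight, we use a signed sum instead.

\begin{lemma}
\label{lem:sign}
Let $X$ contain exactly one blue point $b$, and let $\ell\in W(X)$ have its direction $u$ in a region $\sigma$. Consider the blue cells $T'$ of $\sigma$ with $u\in T'$ and $X_{T'}=\{b,b'\}$ for some $b'$. Give $T'$ the sign $+1$ if $\ell$ covers $b'$, and $-1$ otherwise. These signs sum to $2$ if $\ell$ is a transversal of $B$, and to $0$ otherwise.
\end{lemma}

\begin{proof}
Use the coordinates of the $e_B$-slice through $u$, and regard the $g_p$, for $p\in B$, as functions of $x$ only. The line $\ell$ projects to a point $(x_0,g_b(x_0))$. Let $I$ be the set of $x$ at which $g_b$ attains $\max_{p\in B}g_p$. Then $\ell$ is a transversal of $B$ exactly if $x_0\in I$. By (M), $I$ is empty or a closed interval. If it is empty, then there are no cells $T'$ and the sum is $0$.

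Suppose that $I=[x^-,x^+]$. Since $|u|\le\delta_0/H$, all values $g_p(0)$ are $O(\delta_0)$. The point $b$ is not a sentinel, because it is tight on $\ell\in\Omega$. So $d_b$ lies between the values for the two sentinels, at a constant distance from both. By (M) we get $x^-,x^+=O(\delta_0)$. In particular, the lines that project to $(x^\pm,g_b(x^\pm))$ belong to $U'$, and on each of them another blue point $b^\pm$ is tight.

By (G3) applied to $X$, no other blue point has the same projection as $b$. By (G3) applied to $X\cup\{b^\pm\}$, no third blue point is tight on either of these two lines. So by (M) we have $x^-<x^+$, and $g_b$ is the unique maximum in the interior of $I$. Hence there are exactly two cells $T'$, one for $b^-$ and one for $b^+$.

Again by (M), $\ell$ covers $b^-$ exactly if $x_0\ge x^-$, and covers $b^+$ exactly if $x_0\le x^+$. Both conditions hold if $x_0\in I$, and exactly one holds otherwise.
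\end{proof}

\subparagraph{Algorithm.}
For every frame and every choice of $A,A'$ we run four tests. We report that a transversal exists if any test succeeds.
\begin{enumerate}
\item Consider the special directions and the directions of the edges of the convex hull of $P$. For each of them that lies in $\tau$, project $P$ along it and test whether the smallest enclosing circle has radius at most $1$.
\item Consider every set $X\subseteq P_0$ with $|X|\le2$, and every set $X=X_T$ for a red cell $T$. Test whether a line of $W(X)$ is a transversal of $P_0$.
\item In each region, test whether there are a red cell $T$, a blue cell $T'$, and a line $\ell\in W(X_T\cup X_{T'})$ such that $|X_T|=|X_{T'}|=2$ and the direction of $\ell$ lies in $T\cap T'$.
\item In each region, consider the tuples $(T,T',b,\ell)$ in which $T$ is a red cell with $|X_T|\le3$, $T'$ is a blue cell with $X_{T'}=\{b,b'\}$ for some $b'$, and $\ell\in W(X_T\cup\{b\})$ has its direction in $T\cap T'$. Count a tuple as $+1$ if $\ell$ covers $b'$, and as $-1$ otherwise. Test whether the total is positive.
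\end{enumerate}

\begin{lemma}
Some test succeeds if and only if $P$ has a transversal with direction in $\tau$.
\end{lemma}

\begin{proof}
Suppose that a line $\ell\in\Omega$ has its direction $u$ in a cell $T$ of the face of $\{p,q\}$, and that $X_T$ is tight on $\ell$. Then $\ell=\ell_{pq}(u)$, so $\ell$ covers all points of the color of $T$. Hence a line found by Test~3 is a transversal. By Lemma~\ref{lem:sign}, the total in Test~4 is twice the number of triples $(T,b,\ell)$ for which $\ell\in W(X_T\cup\{b\})$ has its direction in $T$ and is a transversal. Tests~1 and~2 check their lines directly. So a test succeeds only if a transversal exists.

Conversely, take a frame in which $\Omega$ contains a transversal, and let $\ell$ and $X$ be as in Lemma~\ref{lem:candidate}. If $|X|\le2$, then Test~2 succeeds. Otherwise $X$ contains a red pair $\{a,a'\}$ for some choice of $A,A'$.

If $\ell$ is parallel to $a-a'$, then $a$ and $a'$ lie on one generator of the unit cylinder around $\ell$. The tangent plane along this generator supports $P$ and, by (G2), contains no other point of $P$. So $aa'$ is an edge of the convex hull, and Test~1 succeeds. Test~1 also succeeds if the direction of $\ell$ is special.

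In the remaining case the direction of $\ell$ lies in some region, and there in a red cell $T$ with $X_T=X\cap R$. If $X$ has no blue point, then Test~2 succeeds. If it has one, then Test~4 succeeds. If it has two, then either $\ell$ is parallel to the segment between them and Test~1 succeeds as before, or its direction lies in their face and Test~3 succeeds.
\end{proof}

\subparagraph{Running time.}
Test~1 handles $O^*(n)$ directions in linear time each. Test~2 makes $O^*(n^2)$ range queries, which take $O^*(n^{8/3})$ time by Theorem~\ref{thm:range}.

For Tests~3 and~4, fix a region. Membership in a cell $T$ is a conjunction of $O(1)$ conditions. Each condition compares the direction either with a number or with a branch of a curve. If $|X_T|=2$, this curve is the boundary of the region, the boundary of the domain, or the curve of $X_T$ and one more point. If $|X_T|=3$, it is the curve of $X_T$ itself. So $X_T$ and any single condition together involve at most three points and one number, that is, at most ten real parameters.

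We treat separately the $O(1)$ combinations of the types of $T$ and $T'$, the choice of $b\in X_{T'}$, the index of $\ell$ in $W(\cdot)$, and the sign. For each combination, $\ell$ is a semi-algebraic function of $X_T$ and $X_{T'}$. We must count the pairs $(T,T')$ for which this line exists, has the required sign, and satisfies all conditions of both cells. Eliminate the quantifiers in each of these requirements separately. This gives a predicate of constant complexity in which each polynomial involves at most ten parameters of either cell.

By Theorem~\ref{thm:pairs} with $t=10$, a region takes $O^*(n^{20/11})$ expected time. There are $O^*(n)$ regions, and $8/3<31/11$. This gives the following result.

\begin{theorem}
\label{thm:decide}
Given a set $P$ of $n$ points in $\R^3$, a radius $\rho>0$, and a compact set $\tau$ of directions of constant complexity, we can decide in $O^*(n^{31/11})$ expected time whether $P$ lies in a cylinder with direction in $\tau$ and radius less than $\rho$.
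\end{theorem}

\section{Minimizing the radius}
\label{sec:opt}

We now return to the unperturbed set $P$, and make no general position assumption. We parameterize all directions by three faces of a cube, and treat each square separately.

For a direction $u$ and a nonempty set $X\subseteq P$, let $Z_X(u)$ be the smallest cylinder with direction $u$ that contains $X$, and let $r_X(u)$ be its radius. This cylinder is unique and varies continuously with $u$. For each $u$ it is determined by at most three points of $X$. For an open set $\tau$ of directions, let $\operatorname{opt}(\tau)$ be the minimum of $r_P$ over the closure of $\tau$.

For each pair $(X,p)$ with $1\le|X|\le3$ and $p\in P$, fix an algebraic curve of constant degree that contains the boundary of $\{u:p\in Z_X(u)\}$. There are $K_0=O(n^4)$ such curves. We first solve the problem when few of them meet $\tau$.

\begin{lemma}
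\label{lem:base}
Let $\tau$ be open, connected, and of constant complexity. If at most $K$ curves meet $\tau$, then we can compute $\operatorname{opt}(\tau)$, and a cylinder that attains it, in $O((K+1)n\log n)$ time.
\end{lemma}

\begin{proof}
Call $(X,p)$ \emph{undecided} if $p\in Z_X(u)$ holds for some but not all $u\in\tau$. The curve of such a pair meets $\tau$, so there are at most $K$ undecided pairs.

Choose $u_0\in\tau$, and visit a set $X$ of at most three points with $Z_X(u_0)=Z_P(u_0)$. Whenever we visit a new set $X$, we scan $P$. For every undecided pair $(X,p)$, we then visit all nonempty subsets of $X\cup\{p\}$ with at most three points. In total we visit $O(K+1)$ sets.

We claim that for every $u\in\tau$, some visited set $X$ has $Z_X(u)=Z_P(u)$. The directions with this property form a nonempty closed subset of $\tau$, so it suffices to show that this subset is open. Let $u$ and $X$ have the property, and let $u'\in\tau$ be close to $u$. Choose a visited set $Y$ that maximizes $r_Y(u')$. Then $r_Y(u')\ge r_X(u')$. There are finitely many sets, so for $u'$ close enough to $u$, continuity forces $r_Y(u)=r_P(u)$. Hence $Z_Y(u)=Z_P(u)$.

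Suppose that some $p\in P$ lies outside $Z_Y(u')$. Then $(Y,p)$ is undecided, so we have visited a set that determines $Z_{Y\cup\{p\}}(u')$. Its radius at $u'$ exceeds $r_Y(u')$, a contradiction. Thus $Z_Y(u')=Z_P(u')$, which proves the claim.

It remains to find, for each visited set $X$, the infimum of $r_X$ over the directions $u\in\tau$ with $P\subseteq Z_X(u)$. We skip $X$ if some point lies outside $Z_X(u)$ for all $u\in\tau$. Otherwise we sweep the arrangement of the curves of its $k_X$ undecided pairs, maintaining the number of points outside $Z_X(u)$. We minimize $r_X$ over the closure of each cell of the vertical decomposition, of any dimension, on which this number is zero. This takes $O((k_X^2+1)\log n)$ time. Since $k_X\le n$ and $\sum_Xk_X\le K$, the bound follows.
\end{proof}

\subparagraph{Algorithm.}
Fix $\eps>0$ and put $K_i=K_0n^{-i\eps}$. A subproblem at depth $i$ is an open trapezoid $\tau$ of constant complexity that, with high probability, meets at most $K_i$ curves. At depth $0$ it is the interior of the square. If $K_i\le n^{3/2}$, we apply Lemma~\ref{lem:base}, which takes $O(n^{5/2}\log n)$ time.

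Otherwise we sample each of the $K_0$ curves with probability $\Theta(n^\eps\log n/K_i)$. Generating the sample takes $O(n^{5/2+\eps}\log n)$ expected time. With high probability only $O(n^\eps\log n)$ sampled curves meet $\tau$. Their vertical decomposition within $\tau$ has $O(n^{2\eps}\log^2n)$ open trapezoids, whose closures cover the closure of $\tau$. With high probability each of these trapezoids meets at most $K_{i+1}$ curves~\cite{cs}.

Following Chan~\cite{chan99}, we process the trapezoids in random order and solve the first one recursively. For each later trapezoid $\tau'$, we use Theorem~\ref{thm:decide} to test whether $\operatorname{opt}(\tau')$ is smaller than the best radius found so far, and recurse only if it is. If the best radius is zero, we stop. The $j$-th trapezoid causes a recursive call with probability at most $1/j$. So each subproblem makes $O(\log n)$ recursive calls in expectation.

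The recursion has depth $O(1/\eps)$, and hence $\log^{O(1/\eps)}n$ subproblems in expectation. Each makes $O(n^{2\eps}\log^2n)$ calls to the decision algorithm. After rescaling $\eps$ we obtain our main result.

\begin{theorem}
\label{thm:main}
Given a set of $n$ points in $\R^3$, we can compute a smallest enclosing cylinder in $O(n^{31/11+\eps})$ expected time, for any $\eps>0$. Within the same time we can find a line transversal of $n$ congruent balls in $\R^3$, or report that none exists.
\end{theorem}

\section{Concluding Remarks}
\label{sec:concl}

We showed that a smallest enclosing cylinder in $\R^3$ can be computed exactly in truly subcubic time. We do not expect the exponent $31/11$ to be optimal. It comes from applying general-purpose range searching to cells described by ten parameters, while all other steps of the decision algorithm take $O^*(n^{8/3})$ time.

The main open question is whether near-quadratic time is possible. For centrally symmetric inputs, the decision problem asks whether $n$ zones cover the sphere of directions. This resembles covering a box by strips, which needs essentially quadratic time under the $k$-AP hypothesis~\cite{fischer}, but we have not proved a lower bound for cylinders. It is also open whether line transversals of balls of different radii can be found in subcubic time. Our proofs use equal radii in property~(M) and in Lemma~\ref{lem:circle}.

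\end{document}
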